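\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,yhmath}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Dcap}{\wideparen{\mathcal D}}
\newcommand{\D}{\mathbf D}
\newcommand{\A}{\mathbb A}
\newcommand{\Ainf}{\mathbb A_{\mathrm{inf}}}
\newcommand{\BB}{\mathbb B}
\newcommand{\OA}{\mathcal O\mathbb A}
\newcommand{\OB}{\mathcal O\mathbb B}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\TT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
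\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\pdR}{\mathrm{pdR}}
\newcommand{\proet}{\textup{pro\'et}}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\Rlim}{\mathrm R\!\varprojlim}
\newcommand{\RsHom}{\mathrm R\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title{A $p$-adic Riemann--Hilbert functor with constant coefficients}
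\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wiersig's solution functor embeds the coadmissible $\Dcap$-modules on a smooth rigid-analytic variety into complexes of ind-Banach modules over a period sheaf. We prove that on the v-site both the norms and the module structure can be forgotten: coadmissible $\Dcap$-modules embed fully faithfully into the ordinary derived category of abelian sheaves. For complexes, it suffices to remember an action of $\Qp[\log t]$. We extend the embedding to equivariant modules, and hence to admissible locally analytic representations with trivial infinitesimal character.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

On a complex manifold, a regular holonomic $\cD$-module is determined by its solutions, viewed as a complex of sheaves of vector spaces \cite{Ka,Me}. Prosmans--Schneiders \cite{PS} obtained a similar statement for all perfect complexes over the infinite-order differential operators, by equipping the solutions with ind-Banach structures.

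Let $k$ be a complete discretely valued extension of $\Qp$ whose residue field is perfect, and let $X$ be a smooth rigid-analytic variety over $k$. Here one has the sheaf $\Dcap$ and the coadmissible modules of Ardakov--Wadsley \cite{AW}. These modules form the heart of Bode's category $\D_\cC(\Dcap)$ of $\cC$-complexes \cite{Bo1}. Wiersig \cite{W1} takes solutions in an overconvergent period structure sheaf and proves that this gives a fully faithful functor
\begin{equation}\label{eq:W}
 \D_\cC(\Dcap)^{\mathrm{op}}\longrightarrow
 \D\bigl(\text{sheaves of ind-Banach $\BB^\dagger_\pdR$-modules on $X_\proet$}\bigr),
\end{equation}
where $\BB^\dagger_\pdR=\BB^{\dagger,+}_\dR[1/t,\log t]$. He has since compared this functor with Scholze's \cite{W3} and proved an analogue for filtered coherent $\cD$-modules, with values in $\BB^+_\pdR$-modules \cite{W4}. Related full faithfulness theorems for solid quasi-coherent sheaves are due to Ansch\"utz, Le Bras, Rodr\'iguez Camargo and Scholze \cite{ALRS}.

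In all these results, morphisms in the target are required to be linear over a sheaf of period rings. Such a sheaf is far from locally constant: $\BB^{\dagger,+}_\dR$ surjects onto the completed structure sheaf. In \eqref{eq:W}, morphisms must also respect the ind-Banach structures. The purpose of this article is to remove both requirements.

\subsection{Main results}

Let $\BB$ be either $\BB^{\dagger,+}_\dR$ or $\BB^\dagger_\dR=\BB^{\dagger,+}_\dR[1/t]$. All statements hold for both choices. Let $\Sol(\cM)$ be the complex of solutions of $\cM$ in the corresponding period structure sheaf $\OB$, with all norms forgotten; see \S\ref{ss:sol}. It is defined on $X_\proet$ and, by the same formula, on the v-site $X_v$. Put
\[
 \Lambda=\Qp[\log t],\qquad g(\log t)=\log t+\log\chi(g)\quad\text{for }g\in\Gal(\bar k/k),
\]
where $\chi$ is the cyclotomic character. This is a union of $\Qp$-local systems pulled back from $\Sp k$. For $\BB=\BB_\dR^\dagger$, the functor $\Sol\otimes\Lambda$ on $X_\proet$ is \eqref{eq:W} with the norms forgotten. From now on, $\D(X_v,\cR)$ and $\D(X_\proet,\cR)$ denote the ordinary derived categories of sheaves of $\cR$-modules.

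\begin{introthm}\label{A}
\begin{enumerate}
\item[(i)] The functor $\Sol\otimes\Lambda\colon\D_\cC(\Dcap)^{\mathrm{op}}\to\D(X_v,\Lambda)$ is fully faithful.
\item[(ii)] For all $\cC$-complexes $\cM,\cN$,
\[
 \Hom_{\D(X_v,\ZZ)}(\Sol\cM,\Sol\cN)=\Hom_{\Dcap}(\cN,\cM)\oplus\Hom_{\Dcap}(\cN,\cM[-1])\cdot\log\chi .
\]
In particular, $\Sol$ is a fully faithful contravariant functor from coadmissible $\Dcap$-modules to the derived category of abelian sheaves on $X_v$.
\end{enumerate}
\end{introthm}

For $\cM=\cN=\Dcap$, part (ii) says that every \emph{additive} endomorphism of the v-sheaf $\OB$ is a differential operator in $\Dcap(X)$. It also shows that $\log t$ cannot be omitted in (i).

On the pro-\'etale site, the norms can still be forgotten, but the period sheaf cannot.

\begin{introthm}\label{B}
\begin{enumerate}
\item[(i)] The functor $\Sol\otimes\Lambda\colon\D_\cC(\Dcap)^{\mathrm{op}}\to\D(X_\proet,\BB\otimes\Lambda)$ is fully faithful.
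\item[(ii)] Its composite with the forgetful functor to $\D(X_\proet,\Lambda)$ is not fully faithful when $X=\Sp k$ and $k/\Qp$ is finite.
\end{enumerate}
\end{introthm}

One motivation of \cite{W1} is locally analytic representation theory. The modules that occur there are Ardakov's coadmissible equivariant $\cD$-modules \cite{Ar}. They are usually not coadmissible over $\Dcap$, so \eqref{eq:W} does not apply to them. Our method does. Write $\D_G(X_v,\ZZ)$ for the equivariant derived category, with $G$ regarded as an abstract group.

\begin{introthm}\label{C}
Let a $p$-adic Lie group $G$ act continuously on $X$. Then $\Sol$ extends to a fully faithful functor $\cC_{X/G}^{\mathrm{op}}\to\D_G(X_v,\ZZ)$ on the category $\cC_{X/G}$ of coadmissible $G$-equivariant $\cD$-modules.

In particular, let $L\subseteq k$ be finite over $\Qp$, let $\mathbb G$ be an affine algebraic $L$-group such that $\mathbb G_k$ is connected and split semisimple, and let $G\subseteq\mathbb G(L)$ be an open subgroup. Then the admissible locally $L$-analytic $k$-representations of $G$ with trivial infinitesimal character embed fully faithfully into $\D_G(X_v,\ZZ)$, where $X$ is the flag variety of $\mathbb G_k$.
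\end{introthm}

\begin{remark}
Duality is an anti-equivalence of $\D_\cC(\Dcap)$ \cite[Theorem 9.17]{Bo1}, so Theorems \ref{A} and \ref{B} have covariant versions for the de Rham functor. We keep the hypotheses of \cite{W1} on $k$, and we do not describe the essential images.
\end{remark}

\subsection{Proof of Theorem \ref{A}}

As in \cite{PS,W1}, the main task is to compute the derived endomorphisms of the sheaf in which solutions are taken. A bounded linear endomorphism is recovered from its Taylor expansion, an idea of Ishimura \cite{Is} that was used over $p$-adic fields in \cite{AB,W1}. We combine this with three ingredients.

The first is the cohomology of $\OB\otimes\Lambda$ (Proposition \ref{p:coh}). With $t$ inverted, it was computed in \cite{W2}. We give a short proof that covers both choices of $\BB$.

The second is automatic continuity (Proposition \ref{p:cont}). A morphism of abstract sheaves out of a Tate algebra becomes bounded, and a higher extension class vanishes, upon restriction to the functions on a larger polydisc. The proof adapts the telescoping argument from Clausen--Scholze's theory of light solid groups \cite{CS}.

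The third is automatic linearity (Proposition \ref{p:lin}). On the v-site, the sheaves $\cG$ that make up solution complexes satisfy $\RsHom_\ZZ(\BB_\dR^{\dagger,+},\cG)=\cG$. For coherent sheaves and perfect complexes on the Fargues--Fontaine curve, results of this kind are due to Le Bras \cite{LB} and Ansch\"utz--Le Bras \cite{ALB}; see also \cite{Fo,CN}. Like \cite{ALB}, we start from Breen's theorem \cite{Br} and use that the Frobenius translates of a generator of $\ker\theta$ are invertible. Automatic continuity lets us apply this to modules of infinite rank over the overconvergent ring.

Our proofs do not depend on the theorems of \cite{W1,W2}.

\subsection{Structure of this article}

Period sheaves and their cohomology are treated in \S\ref{s:per}, and the solution functor in \S\ref{s:sol}. In \S\ref{ss:thms} we state a reconstruction theorem and deduce Theorems \ref{A} and \ref{B}(i). It is proved in \S\S\ref{ss:cont}--\ref{ss:glob}. Theorem \ref{C} is proved in \S\ref{ss:eq}, and Theorem \ref{B}(ii) in \S\ref{ss:small}.

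\subsection{Notations and conventions}

We normalise $|p|=1/p$ and write $W$ for the Witt ring of the residue field of $k$. As in \cite{Bo2}, $X$ is quasi-separated, quasi-paracompact and of pure dimension $d$. The symbol $X_\tau$ stands for the site $X_\proet$ of \cite{S1} or for the site $X_v$ of perfectoid spaces over $X$, below a cut-off cardinal \cite{S2}. On both, $\Qp$ is the sheaf $S\mapsto C(|S|,\Qp)$, and an unadorned $\otimes\Lambda$ is taken over it. Limits and gluing in derived categories refer to their $\infty$-categorical enhancements. $\RHom$ is always a complex of abelian groups.

For a Banach space $V$, we write $c_0(V)$ and $\ell^\infty(V)$ for the null and the bounded families in $V$, indexed by a countable set. An inverse (resp.\ direct) sequence of groups is \emph{pro-zero} (resp.\ \emph{ind-zero}) if each term is the target (resp.\ source) of a zero transition map. Both classes are stable under subquotients and extensions. A map of inverse sequences of complexes is a \emph{pro-isomorphism} if its cone has pro-zero cohomology in every degree. It then induces an isomorphism on $\Rlim$.

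\section{Period sheaves and their cohomology}\label{s:per}

\subsection{Banach sheaves}

Call $S\in X_\tau$ \emph{basic} if it is affinoid perfectoid, with perfectoid pair $(R,R^+)$, and $R$ contains a compatible system $\epsilon=(1,\zeta_p,\dots)$ of primitive $p$-power roots of unity. Every object is covered by basic ones, so it suffices to define sheaves on these. We use two standard facts \cite{S1,S2}. The map $R^+/p\to\RG(S,\cO^+/p)$ is an almost isomorphism. The cohomology of $S$, or of an affinoid open of $X$, commutes with uniformly bounded below filtered colimits.

The element $\xi=\sum_{i=0}^{p-1}[\epsilon^{i/p}]$ generates the kernel of $\theta\colon\Ainf(S)=W(R^{\flat+})\to R^+$. We have $\xi=[\pi]+pb$, with $\pi\in R^{\flat+}$ a pseudo-uniformiser and $b$ a unit. For $q\geq2$, put
\[
 \A_q(S)=\Ainf(S)\langle u\rangle/(p^qu-\xi),\qquad \BB_q=\A_q[1/p],\qquad \BB^+=\BB^{\dagger,+}_\dR=\varinjlim_q\BB_q .
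\]
Angle brackets denote $p$-adic completion. Since $p,p^qu-\xi$ is a regular sequence, $p^qu-\xi$ is a non-zero-divisor and $\A_q(S)$ is $p$-torsion free and $p$-adically complete. It is the completion of $\Ainf(S)[\xi/p^q]$, and is independent of $\epsilon$. Moreover
\begin{equation}\label{eq:mod}
 \A_q(S)/p^n=(R^+/p^n)[u]\quad(n\leq q),\qquad [\pi]=-p(b-p^{q-1}u)\in p\,\A_q(S)^\times .
\end{equation}
The element $t=\log[\epsilon]$ defines a map $\Qp(1)\to\BB_q$.

\begin{defn}
Let $S$ be basic. A \emph{Banach sheaf of level $l$} over $S$ is a direct summand of $\bigl(\widehat\bigoplus_{I}\A_l\bigr)[1/p]$, with $I$ countable, cut out by a bounded $\BB_l$-linear idempotent. Here the completion is formed on sections over basic $S'\to S$, and bounds are required to be independent of $S'$. An \emph{LB-sheaf} is a colimit $\cG=\varinjlim_l\cG_l$ of Banach sheaves $\cG_l$ of level $l$ along bounded $\BB_l$-linear maps.
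\end{defn}

\begin{lem}\label{l:ban}
\begin{enumerate}
\item[(i)] Let $K$ be a derived $p$-complete complex of $\A_l(S)$-modules. If the cohomology of $K/p$ is killed by all $[\pi^{1/p^j}]$, then $K[1/p]=0$.
\item[(ii)] A Banach sheaf $\cG$ is a sheaf and is acyclic on basic objects. For a profinite set $\Sigma$, we have $\cG(S\times\Sigma)=C(\Sigma,\cG(S))$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Modules killed by all $[\pi^{1/p^j}]$ are stable under subquotients, extensions and products. So the cohomology of $K=\Rlim K/p^n$ is killed by $[\pi]$, and hence by $p$, by \eqref{eq:mod}.

(ii) We may assume $\cG=\cG^+[1/p]$ with $\cG^+=\widehat\bigoplus_I\A_l$. Let $\widehat\cG^+$ be the derived $p$-completion of the sheafification of $\cG^+$. By \eqref{eq:mod}, $\widehat\cG^+/p$ is a direct sum of copies of $\cO^+/p$. Thus (i) applies to the cone of $\cG^+(S')\to\RG(S',\widehat\cG^+)$ for every basic $S'\to S$. Hence $\cG=\widehat\cG^+[1/p]$ is a sheaf and is acyclic on each $S'$. The last assertion is checked on $\cG^+/p$.
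\end{proof}

\subsection{The period structure sheaf}

Let $U=\Sp A$ be an affinoid with an \'etale map to $\TT^d=\Sp k\langle T_1^{\pm1},\dots,T_d^{\pm1}\rangle$. Write $\partial_i=\partial/\partial T_i$. Let $S$ be basic, with a map to $U$, and let $\theta\colon A^\circ\otimes_W\Ainf(S)\to R^+$ be the induced map. Following \cite{W2}, let $\OA_q(S,U)$ be the $p$-adic completion of
\[
 (A^\circ\otimes_W\Ainf(S))[p^{-q}\ker\theta]\subseteq(A^\circ\otimes_W\Ainf(S))[1/p],
\]
and put $\OB_q=\OA_q[1/p]$. If a $k$-linear derivation $\partial$ of $A$ preserves $A^\circ$, then $p^q\partial$ preserves this subring. Hence $\OB_q(S,U)$ is a Banach module over $\Dcap(U)$, and the action commutes with that of $\BB_q(S)$. This construction uses no coordinates.

For computations, choose lifts $\widetilde T_i\in\Ainf(S)$ of $T_i\in R^+$ and put
\[
 \cP_q^+(S)=\A_q(S)\langle Z_1/p^q,\dots,Z_d/p^q\rangle,\qquad Z_i=T_i-\widetilde T_i,\qquad \cP_q=\cP_q^+[1/p].
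\]
As an $\A_q(S)[T]$-algebra this does not depend on the lifts, because $\xi\in p^q\A_q(S)$. So $\cP_q$ is a sheaf on $U_\tau$, and it is a Banach sheaf of level $q$ over each basic object.

\begin{lem}\label{l:loc}
There is a constant $c$, independent of $S$, such that for $q>c$ there are $W[T]$-algebra maps $\iota\colon A^\circ\to\cP_q^+(S)$, natural in $S$ and $q$, with the following properties.
\begin{enumerate}
\item[(i)] If $\widetilde a\in\Ainf(S)$ lifts the image of $a\in A^\circ$ in $R^+$, then $\iota(a)\equiv\widetilde a \bmod p^{q-c}$.
\item[(ii)] They identify the ind-objects $(\OB_q(S,U))_q$ and $(\cP_q(S))_q$, and $\partial_i$ corresponds to $\partial/\partial Z_i$.
\end{enumerate}
In particular, the ind-object $(\OB_q(S,U))_q$ does not change when $U$ is shrunk around the image of $S$.
\end{lem}

\begin{proof}
Put $A_0=W\langle T^{\pm1}\rangle$. By \cite[Proposition 1.7.1]{Hu}, we can write
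\[
 A=A_0\langle x_1,\dots,x_n\rangle[1/p]/(f_1,\dots,f_n),
\]
with $f_j\in A_0\langle x\rangle$ and Jacobian determinant $\Delta$ invertible in $A$. Let $A'\subseteq A^\circ$ be the image of $A_0\langle x\rangle$. Choose $e\geq1$ with $p^e/\Delta\in A'$ and $p^eA^\circ\subseteq A'$. Set $c=2e$ and $J=\ker(\theta\colon\cP_q^+(S)\to R^+)$.

Lift the $x_j$ to $\widetilde x_j\in\Ainf(S)$. Since $\xi,Z_i\in p^qJ$, we have $f_j(T,\widetilde x)\in p^qJ$, and $\Delta(T,\widetilde x)$ divides $p^e$. By Newton's lemma, $f$ has a unique zero congruent to $\widetilde x$ modulo $p^{e+1}$, and this zero is congruent to $\widetilde x$ modulo $p^{q-e}J$. It defines $\iota\colon A\to\cP_q(S)$, natural by uniqueness, with $\iota(A')\subseteq\Ainf(S)+p^{q-e}J$.

If $z\in A^\circ\otimes_W\Ainf(S)$ lies in $\ker\theta$, then
\[
 p^e\iota(z)\in(\Ainf(S)+p^{q-e}J)\cap J=p^{q-e}J .
\]
Taking $z=a-\widetilde a$ gives $\iota(A^\circ)\subseteq\cP_q^+(S)$ and (i). We also obtain maps
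\[
 \cP^+_{q-c}(S)\to\OA_{q-c}(S,U)\to\cP_q^+(S)\to\OA_q(S,U)
\]
for large $q$. The composite of the first two is clearly the transition map. So is the composite of the last two, by uniqueness in Newton's lemma for $\OA_q(S,U)$. Finally, $\iota\circ\partial_i$ and $(\partial/\partial Z_i)\circ\iota$ are continuous derivations that agree on $A_0$, so they are equal.
\end{proof}

Set $\OB=\BB\otimes_{\BB^+}\varinjlim_q\cP_q$. Let $\Lambda_l\subseteq\Lambda$ consist of the polynomials of degree at most $l$. We write $\OB\otimes\Lambda=\varinjlim_l\cQ_l$, where
\[
 \cQ_l=\cP_l\otimes\Lambda_l\ \text{ if }\BB=\BB^+,\qquad
 \cQ_l=\cP_l(-l)\otimes\Lambda_l\ \text{ if }\BB=\BB^+[1/t].
\]
In the second case the transition maps involve multiplication by $t$.

\subsection{Cohomology}

An affinoid open of $X$ is \emph{standard} if it has a map to $\TT^d$ that is a composite of rational embeddings and finite \'etale maps. An affinoid open is \emph{toric} if it is contained in a standard one. Standard affinoids form a basis of $X$.

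\begin{prop}\label{p:coh}
Let $U=\Sp A$ be toric. The cones of $c_0(A)\to\RG(U_\tau,c_0(\cQ_l))$ have ind-zero cohomology in every degree.
\end{prop}

\begin{proof}
\emph{Step 0: reductions.} Cover $U$ by finitely many rational subdomains of a standard affinoid. By Tate acyclicity we may assume that $U$ is standard. Put $k_m=k(\mu_{p^m})$ and $A_m=(A\otimes_kk_m)[T^{1/p^m}]$. Then $\widetilde U=\varprojlim\Sp A_m$ is a basic Galois cover of $U$, with group $\Gamma=\ZZ_p(1)^d\rtimes\Gal(k_\infty/k)$. As a Banach space, its ring of functions is
\begin{equation}\label{eq:R}
 R=\widehat\bigoplus_{\alpha\in(\ZZ[1/p]\cap[0,1))^d}(A\widehat\otimes_k\widehat k_\infty)T^\alpha ;
\end{equation}
see \cite[\S4 and the proof of Lemma 6.18]{S1}. By Lemma \ref{l:ban}, the cohomology in question is continuous cohomology of $\Gamma$.

Let $K_l$ be the cone of $A\to C^\bullet(\Gamma,\cQ_l(\widetilde U))$, a complex of Banach spaces. It suffices to show that $\varinjlim K_l$ is acyclic. Indeed, the space $Z$ of $i$-cocycles of $K_l$ is then the union over $l'$ of the images of the Banach spaces $Z\times_{K^i_{l'}}K^{i-1}_{l'}$. By Baire's theorem and the open mapping theorem, one of these spaces surjects onto $Z$. This map remains surjective after applying $c_0$, which is the claim.

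Let $\Gamma_m=p^m\ZZ_p(1)^d\rtimes\Gal(k_\infty/k_m)$. Fix $m\geq2$ so large that $\chi$ identifies the second factor with $1+p^m\ZZ_p$, and that a generator $\gamma_0$ of this factor satisfies
\[
 \|(\gamma_0-1)^{-1}\|<p^m\quad\text{on }\widehat k_\infty/k_m .
\]
This is possible because these inverses exist and are bounded independently of large $m$ \cite[\S3.1]{Ta}. Let $\gamma_1,\dots,\gamma_d$ be the standard basis of the first factor. The cohomology of a unitary Banach representation of $\Gamma_m$ is the fibre of $\widetilde\gamma_0-1$ on the Koszul complex of $\gamma_1-1,\dots,\gamma_d-1$. On the summand indexed by $I\subseteq\{1,\dots,d\}$,
\begin{equation}\label{eq:kos}
 \widetilde\gamma_0=\gamma_0\prod_{i\in I}\frac{\gamma_i^{1/\chi(\gamma_0)}-1}{\gamma_i-1}.
\end{equation}
We will prove that $A_m\to\varinjlim_l\RG(\Gamma_m,\cQ_l(\widetilde U))$ is an isomorphism; the map comes from Lemma \ref{l:loc} for $A_m$. Taking invariants under the finite group $\Gamma/\Gamma_m$ then finishes the proof.

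\emph{Step 1: a linear model.} Put $\varpi=\zeta_p-1$, and define $a_i(g)$ by $gT_i^\flat=\epsilon^{a_i(g)}T_i^\flat$. Let $\Gamma_m$ act on $R\langle x,y_1,\dots,y_d\rangle$ semilinearly by
\begin{equation}\label{eq:act}
 gx=\chi(g)x,\qquad gy_i=y_i-a_i(g)\varpi x .
\end{equation}
Fix $e\geq0$. We claim that $(R/A_m)\langle x,y\rangle(-e)$ has no cohomology.

By \eqref{eq:R}, $R/A_m=N_0\oplus\dots\oplus N_d$. Here $N_0=A[T^{1/p^m}]\widehat\otimes_k(\widehat k_\infty/k_m)$, and for $i\geq1$ the space $N_i$ collects those $\alpha$ for which $i$ is the first index with $p^m\alpha_i\notin\ZZ$. The action on $N_i\langle x,y\rangle(-e)$ differs from the coefficientwise action by operators of norm at most $p^{-m}$.

For $i\geq1$, the operator $\gamma_i-1$ acts diagonally on $N_i$ by scalars $\zeta-1$ with $1\neq\zeta\in\mu_{p^\infty}$. Its inverse has norm at most $p$. So it is also invertible on $N_i\langle x,y\rangle(-e)$, and the Koszul complex is acyclic. On $N_0\langle x,y\rangle(-e)$, each operator \eqref{eq:kos} is within $p^{-m}$ of the coefficientwise action of $\gamma_0$. So $\widetilde\gamma_0-1$ is invertible by the choice of $m$. This proves the claim.

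\emph{Step 2: comparison with the model.} Take $\widetilde T_i=[T_i^\flat]$ and put
\[
 Y_i=\log(T_i/[T_i^\flat]),\qquad x_q=\frac{t}{p^q\iota(\varpi)},\qquad y_{q,i}=\frac{Y_i}{p^q}.
\]
These transform according to \eqref{eq:act}. Fix $n$. We have $[\epsilon]-1=p^qu([\epsilon^{1/p}]-1)$, and $[\epsilon^{1/p}]-1$ lifts $\varpi$. So for large $q$, Lemma \ref{l:loc}(i) shows that $x_q$ and $y_{q,i}$ lie in $\cP_q^+(\widetilde U)$ and that
\[
 x_q\equiv u,\qquad y_{q,i}\equiv[T_i^\flat]^{-1}Z_i/p^q\pmod{p^n}.
\]
By \eqref{eq:mod}, $\cP_q^+(\widetilde U)/p^n=(R^+/p^n)[x_q,y_q]$. Using Lemma \ref{l:loc}(i) again, we see that the equivariant maps
\[
 j_q\colon A_m^\circ\langle x_q,y_q\rangle(-e)\to\cP_q^+(\widetilde U)(-e),\qquad
 j\colon A_m^\circ\langle x,y\rangle(-e)\to R^+\langle x,y\rangle(-e)
\]
are equivariantly isomorphic modulo $p^n$ for large $q$.

Let $C_q$ and $C$ be the cones of the induced maps on continuous cochains of $\Gamma_m$, and fix $i$. By Step 1 and the open mapping theorem, some $p^a$ kills $H^i(C)$ and $H^{i+1}(C)$. Take $n=2a+1$. For large $q$, the group $H^i(C_q)/p^n$ embeds into $H^i(C_q/p^n)=H^i(C/p^n)$, which is killed by $p^{2a}$. Hence $p^{2a}H^i(C_q)$ is $p$-divisible. It is also derived $p$-complete, so it vanishes. Thus $\varinjlim_qC_q[1/p]$ is acyclic.

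\emph{Step 3: convergent power series.} By Step 2, we may replace $\varinjlim_q\cP_q(\widetilde U)(-e)$ by $V_e=t^{-e}A_m\{t,Y\}$, where braces denote power series with positive radius of convergence. Cohomology is computed by the finite complex of Step 0.

The operator $\gamma_i-1=\exp(-p^mt\,\partial/\partial Y_i)-1$ is the product of $t\,\partial/\partial Y_i$ and an invertible power series in this operator. So the Koszul complex of $V_\infty=\bigcup_eV_e$ is isomorphic to its de Rham complex in the variables $Y$. By termwise integration, this complex resolves $A_m\{t\}[1/t]$. There, $\gamma_0-1$ multiplies $t^n$ by a scalar of absolute value $|p^mn|$. Therefore
\[
 \RG(\Gamma_m,V_\infty)=\RG(\Gal(k_\infty/k_m),A_m),
\]
with trivial action on $A_m$. For $e\geq1$, the $\gamma_i$ with $i\geq1$ act trivially on $V_e/V_{e-1}$, and \eqref{eq:kos} is the scalar $\chi(\gamma_0)^{-e-|I|}\neq1$. So these quotients have no cohomology, and the displayed formula holds for $V_0$ too.

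By induction on $l$, both formulas remain true after tensoring the coefficients with $\Lambda_l$, and hence with $\Lambda$. Finally, $\gamma_0-1$ is surjective on $\Qp[\log t]$ with kernel $\Qp$.
\end{proof}

\section{The solution functor}\label{s:sol}

\subsection{$\cC$-complexes}

Let $U=\Sp A$ be toric. Then $\Dcap(U)=\varprojlim_qE_q$, where for large $q$
\[
 E_q=E_q(U)=\Bigl\{\sum_{\alpha\in\NN^d}f_\alpha(p^q\partial)^\alpha: f_\alpha\in A,\ f_\alpha\to0\Bigr\}
\]
is a Noetherian Banach algebra \cite{AW}. It acts on $\cP_q$ by Lemma \ref{l:loc}.

More generally, every Lie lattice gives a Fr\'echet--Stein presentation $\Dcap(U)=\varprojlim D_q$. We need the following results of Bode. Derived categories of $\Dcap$-modules and of $\Dcap(U)$-modules have the same meaning as in \cite{Bo1,W1}.
\begin{enumerate}
\item[(C1)] The functor $\cM\mapsto M=\RG(U,\cM)$ from $\cC$-complexes on $U$ to complexes of $\Dcap(U)$-modules is fully faithful and t-exact. For affinoid $V\subseteq U$, we have $\RG(V,\cM)=\Dcap(V)\widehat\otimes^{\mathrm L}_{\Dcap(U)}M$. See \cite[Theorem 8.12, Proposition 5.37]{Bo1}.
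\item[(C2)] The complex $M_q=D_q\widehat\otimes^{\mathrm L}_{\Dcap(U)}M$ is bounded, with finitely generated cohomology $D_q\otimes_{\Dcap(U)}H^i(M)$, and $M=\Rlim M_q$. See \cite[Lemma 8.11, Corollary 5.38]{Bo1}.
\item[(C3)] Every smooth variety of dimension $d$ has an admissible covering by affinoids with a Lie lattice for which all $D_q$ have global dimension at most $\delta:=2d+3$. See \cite[Theorem 1.1]{Bo2}.
\end{enumerate}

Call a toric affinoid \emph{small} if it has a presentation as in (C3). Small affinoids form a basis of $X$. On a small affinoid we always use such a presentation. After passing to a subsequence, $\Dcap(U)\to E_q$ factors through $D_q$. Conversely, each $\Dcap(U)\to D_q$ factors through some $E_r$. Thus $D_q$ acts on $\cP_q$, and $(D_q)\to(E_q)$ is an isomorphism of pro-algebras.

\subsection{Definition of the functor}\label{ss:sol}

For toric $U$ and a $\cC$-complex $\cM$, let $\Sol_U^+(\cM)\in\D(U_\tau,\BB^+)$ be the sheafification of
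\begin{equation}\label{eq:sol}
 S\longmapsto\varinjlim_q\RHom_{\Dcap(U)}\bigl(\RG(U,\cM),\OB_q(S,U)\bigr).
\end{equation}
Let $V\subseteq U$ be affinoid. By the last assertion of Lemma \ref{l:loc}, restriction along $\RG(U,\cM)\to\RG(V,\cM)$ gives maps $\Sol_V^+(\cM)\to\Sol_U^+(\cM)|_V$, functorially in chains of inclusions. They are isomorphisms by (C1). The toric affinoids form a basis, so these complexes glue to an object $\Sol^+(\cM)\in\D(X_\tau,\BB^+)$.

\begin{defn}
The \emph{solution functor} is $\Sol(\cM)=\BB\otimes_{\BB^+}\Sol^+(\cM)$.
\end{defn}

On a small affinoid, each $M_q$ is perfect by (C2) and (C3). So \eqref{eq:sol} becomes
\begin{equation}\label{eq:sol2}
 S\longmapsto\varinjlim_q\RHom_{D_q}(M_q,\cP_q(S)),
\end{equation}
computed in abstract $D_q$-modules. This is the formula by which the functor of \cite{W1} is computed locally in \cite[\S4.3]{W1}, with the norms forgotten.

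\begin{lem}\label{l:amp}
Let $\cM$ be a $\cC$-complex on a small affinoid, with canonical truncations $\cM^{\leq n}$ and $\cM^{\geq n}$.
\begin{enumerate}
\item[(i)] If $\cM$ lies in degrees $[a,b]$, where infinite bounds are allowed, then $\Sol(\cM)$ lies in degrees $[-b,\delta-a]$.
\item[(ii)] $\Sol(\cM)=\varinjlim_n\Sol(\cM^{\geq-n})$ and $\Sol(\cM)\otimes\Lambda=\Rlim_n\bigl(\Sol(\cM^{\leq n})\otimes\Lambda\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
By (C2) and (C3), the bounds in (i) hold for the presheaf \eqref{eq:sol2}. This gives (i) and the first formula in (ii).

The same bounds hold for the presheaf $\Pi(\cM)\colon S\mapsto\varinjlim_l\RHom_{D_l}(M_l,\cQ_l(S))$, which sheafifies to $\Sol(\cM)\otimes\Lambda$. Hence $\Pi(\cM)=\Rlim_n\Pi(\cM^{\leq n})$ as presheaves. Call a complex of presheaves local if it computes the derived sections of its sheafification on basic objects. By Lemma \ref{l:ban}, each $\Pi(\cM^{\leq n})$ is a uniformly bounded below filtered colimit of local complexes, so it is local. A limit of local complexes is local and computes the limit of their sheafifications. The second formula follows.
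\end{proof}

\section{Reconstruction and full faithfulness}

\subsection{Theorems}\label{ss:thms}

In the rest of the article, either $\cR=\BB$ and $X_\tau$ is any of the two sites, or $\cR\in\{\ZZ,\Qp\}$ and $X_\tau=X_v$.

\begin{thm}\label{t:main}
For all $\cC$-complexes $\cM,\cN$ on $X$, the solution functor induces an isomorphism
\[
 \RHom_{\Dcap}(\cN,\cM)\xrightarrow{\ \cong\ }\RHom_\cR(\Sol\cM,\Sol\cN\otimes\Lambda).
\]
\end{thm}

The proof is completed in \S\ref{ss:glob}.

\begin{cor}\label{c:split}
$\RHom_\cR(\Sol\cM,\Sol\cN)=\RHom_{\Dcap}(\cN,\cM)\oplus\RHom_{\Dcap}(\cN,\cM)[-1]$. The first summand is embedded by $\Sol$, and the second by $\Sol$ followed by cup product with $\log\chi$.
\end{cor}

\begin{proof}
Tensor $\Sol\cN$ with the exact sequence
\begin{equation}\label{eq:log}
 0\to\Qp\to\Lambda\xrightarrow{\ d/d\log t\ }\Lambda\to0
\end{equation}
and apply $\RHom_\cR(\Sol\cM,-)$. The isomorphism of Theorem \ref{t:main} factors through the first term of the resulting triangle, so the triangle splits. The pullback of \eqref{eq:log} along $\Qp\to\Lambda$ is the extension $\Lambda_1$, whose class is $\log\chi$. This identifies the connecting map.
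\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}\textup{(i)}]
For $\cR\in\{\Qp,\BB\}$, extension of scalars identifies the right-hand side of Theorem \ref{t:main} with $\RHom_{\cR\otimes\Lambda}(\Sol\cM\otimes\Lambda,\Sol\cN\otimes\Lambda)$. This gives Theorems \ref{A}(i) and \ref{B}(i). Theorem \ref{A}(ii) is Corollary \ref{c:split} for $\cR=\ZZ$, together with the vanishing of negative extension groups between modules.
\end{proof}

\subsection{Automatic continuity}\label{ss:cont}

We work over a basic object $S$ of either site. Let $\cA^+$ be $\Ainf$ or $\A_q$, and put
\[
 \cA=\cA^+[1/p],\qquad\cE=\Bigl(\widehat\bigoplus_{n\in\NN}\cA^+e_n\Bigr)[1/p].
\]
Let $\cG=\varinjlim\cG_l$ be an LB-sheaf. Assume that $\cA^+$ acts compatibly on the $\cG_l$, for large $l$, by operators of norm at most $1$. This action need not be the one induced by $\BB_l$. A bounded sequence $(g_n)$ defines the morphism $\sum x_ne_n\mapsto\sum x_ng_n$. We thus have a map
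\[
 \beta\colon\varinjlim_l\ell^\infty(\cG_l(S))\to\Hom_\cA(\cE,\cG).
\]

\begin{prop}\label{p:cont}
Let $(\lambda_n)$ be a sequence of integers tending to $0$ $p$-adically, and let $\lambda$ be the endomorphism $\sum x_ne_n\mapsto\sum\lambda_nx_ne_n$ of $\cE$. Then $\lambda^*$ kills $\ker\beta$, $\operatorname{coker}\beta$, and $\Ext^i_\cA(\cE,\cG)$ for all $i>0$.
\end{prop}

\begin{proof}
Let $\overline\NN=\NN\cup\{\infty\}$ and $P=\ZZ[S\times\overline\NN]/\ZZ[S\times\{\infty\}]$, a flat abelian sheaf. Let $s$ be its endomorphism $[n]\mapsto[n+1]$. By Lemma \ref{l:ban},
\[
 \RsHom_\ZZ(P,\cG)=\varinjlim_lc_0(\cG_l).
\]
On this sheaf $1-s^*$ is $(g_n)\mapsto(g_n-g_{n+1})$, which is invertible because null sequences are summable. By adjunction, $1-s^*$ is invertible on $\Ext^*_\cA(\cE\otimes_\ZZ P,\cG)$. Define $\cA$-linear maps
\begin{align*}
 a&\colon\cA\otimes_\ZZ P\to\cE,& 1\otimes[n]&\mapsto\lambda_ne_n,\\
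 m&\colon\cE\otimes_\ZZ P\to\cA\otimes_\ZZ P,& x\otimes[n]&\mapsto x_n\otimes[n],\\
 h&\colon\cE\otimes_\ZZ P\to\cE,& x\otimes[n]&\mapsto\textstyle\sum_{j\geq n}\lambda_jx_je_j .
\end{align*}
Here $n$ is a continuous function $|S'|\to\overline\NN$ on a basic $S'\to S$, and the formulas are read using the idempotents of the clopen sets $\{n=j\}$. For instance, $x_n=\sum_j1_{n=j}x_j$ and $\lambda_ne_n=\sum_j1_{n=j}\lambda_je_j$. These sums converge, commute with restriction, and vanish for $n=\infty$.

Let $i_0(x)=x\otimes[0]$. Then $h\circ(1-s)=a\circ m$ and $h\circ i_0=\lambda$. Therefore
\[
 \lambda^*=i_0^*\circ(1-s^*)^{-1}\circ m^*\circ a^*\quad\text{on }\Ext_\cA^*(\cE,\cG).
\]
The target of $a^*$ is $\varinjlim_lc_0(\cG_l(S))$, concentrated in degree $0$. This proves the assertion for $i>0$.

Let $\phi\colon\cE\to\cG$ be a morphism, and represent $a^*\phi$ by $(g_n)\in c_0(\cG_l(S))$. Then $(1-s^*)^{-1}m^*a^*\phi$ is $x\otimes[n]\mapsto\sum_{j\geq n}x_jg_j$. So $\lambda^*\phi=\beta((g_n))$, and $\lambda^*$ kills the cokernel. Finally, if $\beta((g_n))=0$, then $(\lambda_ng_n)=a^*\beta((g_n))$ vanishes in $\varinjlim_lc_0(\cG_l(S))$. So $\lambda^*$ kills the kernel.
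\end{proof}

\subsection{Automatic linearity}\label{ss:lin}

In this subsection we work on the v-site.

\begin{prop}\label{p:lin}
Let $\cG$ be an LB-sheaf over a basic $S$. Evaluation at $1$ gives isomorphisms
\[
 \RsHom_\ZZ(\BB^+,\cG)\cong\cG,\qquad\RsHom_\ZZ(\Qp,\cG)\cong\cG .
\]
\end{prop}

We first treat $\Ainf$, by the method of \cite[\S3]{ALB}. Let $\varphi$ be its Frobenius.

\begin{lem}\label{l:breen}
The map $(g_n)_{n\in\ZZ}\mapsto\bigl(a\mapsto\sum_n\varphi^n(a)g_n\bigr)$ is an isomorphism
\[
 \varinjlim_lc_0(\ZZ,\cG_l)\xrightarrow{\ \cong\ }\RsHom_\ZZ(\Ainf,\cG).
\]
\end{lem}

\begin{proof}
Every abelian sheaf $M$ has a functorial Breen--Deligne resolution by finite sums of sheaves $\ZZ[M^n]$ \cite[Theorem 4.5]{S3}. As a sheaf of sets, $\Ainf=(\cO^{\flat+})^\NN$. So each $\Ainf^n$ is represented by an affinoid perfectoid polydisc over $S$ in countably many variables. In particular, $\RsHom_\ZZ(\Ainf,-)$ commutes with uniformly bounded below filtered colimits.

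Let $\mathbb W$ be the perfection of the Witt vector scheme over $\Fp$. The cohomology of $\cO^+/p$ on $\Ainf^n$ is almost $(R^+/p)\otimes_{\Fp}\cO(\mathbb W^n)$. Comparing the resolutions of $\Ainf$ and $\mathbb W$, we find that $\RHom_\ZZ(\Ainf,\cO^+/p)$ is almost isomorphic to
\[
 (R^+/p)\otimes_{\Fp}\RHom_\ZZ(\mathbb W,\mathbb G_a)=(R^+/p)\otimes_{\Fp}\RHom_{\Fp}(\mathbb G_a,\mathbb G_a).
\]
The last two complexes of homomorphisms are formed on the site of perfect $\Fp$-schemes, where $\mathbb W$ is torsion free and $\mathbb W/p=\mathbb G_a$. Breen's theorem \cite{Br} states that on this site $\RHom_{\Fp}(\mathbb G_a,\mathbb G_a)=\bigoplus_{n\in\ZZ}\Fp\varphi^n$, in degree $0$.

By passing to colimits and summands, it suffices to treat a single Banach sheaf $\cG^+[1/p]$ with $\cG^+=\widehat\bigoplus_I\A_l$. With $\widehat\cG^+$ as in the proof of Lemma \ref{l:ban}, consider
\[
 \widehat\bigoplus_{n\in\ZZ}\cG^+(S)\longrightarrow\RHom_\ZZ(\Ainf,\widehat\cG^+).
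\]
This is a map of derived $p$-complete $\A_l(S)$-modules. It is an almost isomorphism modulo $p$ by the preceding paragraph, because $\widehat\cG^+/p$ is a direct sum of copies of $\cO^+/p$. By Lemma \ref{l:ban}(i) it becomes an isomorphism after inverting $p$. The same holds over every basic $S'\to S$.
\end{proof}

\begin{lem}\label{l:frob}
For $n\neq0$ and $l\geq2$, the element $\varphi^n(\xi)$ divides $p$ in $\A_l(S)$.
\end{lem}

\begin{proof}
By \eqref{eq:mod}, $\varphi^n(\xi)=[\pi^{p^n}]+v[\pi]$ for a unit $v$. Every $[\pi^r]$ with $r>0$ is nilpotent modulo $p$. Hence $\varphi^n(\xi)$ is a unit multiple of $[\pi^{\min(1,p^n)}]$, which divides $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lin}]
By Lemma \ref{l:breen}, $\RsHom_\ZZ(\Ainf,\cG)=\cG\oplus\cG'$ as an $\Ainf$-module. Here $\cG'=\varinjlim_lc_0(\ZZ\setminus\{0\},\cG_l)$, and $a\in\Ainf$ acts on the $n$-th coordinate through $\varphi^n(a)$. With $\cA=\Ainf[1/p]$, adjunction gives
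\[
 \RHom_\ZZ(\BB^+,\cG)=\Rlim_q\RHom_\cA(\BB_q,\cG\oplus\cG').
\]
Put $\cE_q=\Ainf\langle w/p^q\rangle[1/p]$. We have resolutions
\[
 0\to\cE_q\xrightarrow{\ w-\xi\ }\cE_q\to\BB_q\to0,
\]
compatible as $q$ varies. In the bases $(w/p^q)^j$, the transition map $\cE_q\to\cE_{q+1}$ is diagonal with entries $p^j$. Let $\cH=\varinjlim\cH_l$ be $\cG$ or $\cG'$. By Proposition \ref{p:cont}, the sequence $\RHom_\cA(\BB_q,\cH)$ is pro-isomorphic to the sequence of two-term complexes
\begin{equation}\label{eq:two}
 \varinjlim_{l\geq q}\Bigl[\ell^\infty(\cH_l(S))\longrightarrow\ell^\infty(\cH_l(S))\Bigr],\qquad(h_j)\mapsto(p^qh_{j+1}-\xi h_j).
\end{equation}

For $\cH=\cG$, the operator $\xi/p^q$ has norm at most $1$. Solving recursively for $h_{j+1}$ shows that the differential is surjective, and that $(h_j)\mapsto h_0$ identifies its kernel with $\cG_l(S)$. For $\cH=\cG'$, Lemma \ref{l:frob} shows that $\xi$ is invertible with $\|\xi^{-1}\|\leq p$. Since $q\geq2$, the differential is then invertible by a geometric series. Hence $\RHom_\ZZ(\BB^+,\cG)=\cG(S)$, and likewise over every basic $S'\to S$.

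For the second isomorphism, note that $\RsHom_\ZZ(\ZZ_p,-)$ is the identity on derived $p$-complete objects such as $\widehat\cG^+$, since $\ZZ_p/p=\ZZ/p$. By the Breen--Deligne resolution, it commutes with uniformly bounded below filtered colimits. So it is the identity on $\cG$, on which $p$ is invertible.
\end{proof}

\begin{cor}\label{c:lin}
Let $U\subseteq X$ be open, and let $\cG$ be a bounded complex of $\BB^+$-modules on $U_v$ whose terms are LB-sheaves over basic objects. For every $\cF\in\D(U_v,\BB^+)$, the forgetful maps
\[
 \RHom_{\BB^+}(\cF,\cG)\to\RHom_{\Qp}(\cF,\cG)\to\RHom_\ZZ(\cF,\cG)
\]
are isomorphisms.
\end{cor}

\begin{proof}
We have $\RHom_\ZZ(\cF,\cG)=\RHom_{\BB^+}(\cF,\RsHom_\ZZ(\BB^+,\cG))$, and the same with $\Qp$ in place of $\BB^+$. Now apply Proposition \ref{p:lin}.
\end{proof}

\subsection{Local computations}\label{ss:local}

Fix a small affinoid $U$.

\begin{defn}
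A \emph{tower} $F=(F_q)_{q\gg0}$ consists of complexes $F_q$ of finitely generated projective $D_q$-modules in degrees $[-\delta,0]$, together with $D_{q+1}$-linear chain maps $F_{q+1}\to F_q$. We set
\[
 \cS(F)=\BB\otimes_{\BB^+}\varinjlim_q\Hom^\bullet_{D_q}(F_q,\cP_q).
\]
\end{defn}

No base change condition is imposed on the transition maps. This is what allows us to treat equivariant modules.

\begin{thm}\label{t:local}
For towers $F$ and $G$, composition of homomorphisms induces an isomorphism
\[
 \Rlim_q\varinjlim_{l\geq q}\Hom^\bullet_{D_l}(G_l,F_q)\xrightarrow{\ \cong\ }\RHom_\cR(\cS(F),\cS(G)\otimes\Lambda).
\]
\end{thm}

\begin{proof}
Using the stupid filtrations, we may assume that both towers lie in a single degree, and shift it to $0$. Then
\[
 \cG:=\cS(G)\otimes\Lambda=\varinjlim_l\cG_l,\qquad\cG_l=\Hom_{D_l}(G_l,\cQ_l),
\]
is an LB-sheaf over each basic object. By Corollary \ref{c:lin}, and since $\BB$ is a localisation of $\BB^+$, we may assume $\cR=\BB$. For any direct system of $\BB_q$-modules $\cF_q$, we have $\varinjlim\cF_q=\varinjlim\BB^+\otimes^{\mathrm L}_{\BB_q}\cF_q$. So the map in the theorem is $\Rlim_q(\alpha_q\otimes_{D_q}F_q)$, where
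\[
 \alpha_q\colon\varinjlim_l\Hom_{D_l}(G_l,D_q)\to\RHom_{\BB_q}(\cP_q,\cG)
\]
is a map of complexes of right $D_q$-modules. If $(H_q)$ is a pro-zero sequence of right $D_q$-modules, then $(H_q\otimes_{D_q}F_q)$ is pro-zero. It therefore suffices to show that $(\alpha_q)$ is a pro-isomorphism. For this we may replace $D_q$ by $E_q$ in the source.

For $l\geq q$, let $\cD_{q,l}$ be the sheaf of operators
\[
 \sum_\alpha h_\alpha(p^q\partial)^\alpha\colon\cP_q\to\cQ_l,\qquad h_\alpha\in\cQ_l,\quad h_\alpha\to0 .
\]
The $h_\alpha$ are determined inductively by the values on monomials in $Z$, so $\cD_{q,l}\cong c_0(\cQ_l)$. By the Leibniz rule, composition makes $\cD_{q,l}$ a left $E_l$-module. Put $\cH_q=\varinjlim_l\Hom_{D_l}(G_l,\cD_{q,l})$. Our map factors as
\begin{equation}\label{eq:fac}
 \varinjlim_l\Hom_{D_l}(G_l,E_q)\to\RG(U_\tau,\cH_q)\to\RG(U_\tau,\RsHom_{\BB_q}(\cP_q,\cG)).
\end{equation}

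The $E_l$-linear map $E_q\to\RG(U_\tau,\cD_{q,l})$ is the map of Proposition \ref{p:coh}. The cohomology of its cone is ind-zero in $l$, and remains so after applying the exact functors $\Hom_{D_l}(G_l,-)$. Hence the first arrow of \eqref{eq:fac} is an isomorphism.

It remains to show that the second arrow is a pro-isomorphism. Step 0 of the proof of Proposition \ref{p:coh} provides a cover of $U$ whose \v Cech nerve consists of basic objects. The associated spectral sequences lie in the first quadrant. We may therefore replace $U$ by a basic object $S$.

Let $L_{q,l}$ be the space of bounded $\BB_q(S)$-linear maps $\cP_q(S)\to\cQ_l(S)$. Evaluation on the monomials in $z=Z/p^q$ identifies it with $\ell^\infty(\cQ_l(S))$. The arrow in question is the composite
\begin{equation}\label{eq:fac2}
 \cH_q(S)\to\varinjlim_l\Hom_{D_l}(G_l,L_{q,l})=\varinjlim_l\ell^\infty(\cG_l(S))\to\RHom_{\BB_q}(\cP_q|_S,\cG|_S).
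\end{equation}
The map $\cP_q\to\cP_{q+1}$ factors through $\cP_q\to\BB_q\langle Z/p^{q+1}\rangle$, which is diagonal with entries $p^{|\alpha|}$. So the last arrow of \eqref{eq:fac2} is a pro-isomorphism by Proposition \ref{p:cont}. (For $d=0$ it is an isomorphism by Lemma \ref{l:ban}.)

For the first arrow, let $\phi\in L_{q,l}$. The elements
\[
 h_\alpha=\sum_{\beta\leq\alpha}\binom\alpha\beta(-z)^{\alpha-\beta}\phi(z^\beta)
\]
are bounded. By binomial inversion, $\phi=\sum_\alpha h_\alpha(p^q\partial)^\alpha/\alpha!$ on polynomials in $z$. Since $p^{2|\alpha|}/\alpha!\to0$, the restriction of $\phi$ to $\cP_{q-2}(S)$ lies in $\cD_{q-2,l}(S)$. We obtain $D_l$-linear restriction maps $L_{q,l}\to\cD_{q-2,l}(S)$, compatible in $l$. They invert the first arrow of \eqref{eq:fac2} up to transition maps.
\end{proof}

\subsection{Global computations}\label{ss:glob}

\begin{proof}[Proof of Theorem \ref{t:main}]
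Both sides are hypersheaves as $X$ is replaced by its open subsets. So we may assume that $X=U$ is small. Let $\Phi(\cN,\cM)$ be the cone of the map in the theorem.

Suppose first that $\cM$ and $\cN$ are coadmissible modules. By (C2) and (C3), we can choose towers $F$ and $G$ of projective resolutions of $(M_q)$ and $(N_q)$. By \eqref{eq:sol2}, $\Sol\cM=\cS(F)$ and $\Sol\cN=\cS(G)$. By (C1) and (C2),
\[
 \RHom_{\Dcap}(\cN,\cM)=\Rlim_q\RHom_{\Dcap(U)}(N,M_q),
\]
and $\RHom_{\Dcap(U)}(N,M_q)=\Hom^\bullet_{D_l}(G_l,F_q)$ for every $l\geq q$. On the $q$-th term of \eqref{eq:sol2}, a morphism $\cN\to\cM$ acts by composition with $N_q\to M_q$. So the map in the theorem is that of Theorem \ref{t:local}, and $\Phi(\cN,\cM)=0$. By d\'evissage, the same holds for bounded $\cC$-complexes.

Suppose next that $\cN$ lies in degrees $\leq b$ and $\cM$ in degrees $\geq a$. By Lemma \ref{l:amp}(i), $\Phi(\cN,\cM)$ lies in degrees $\geq a-b-\delta-1$. Apply this estimate to the tails of $\cN$ and $\cM$. It shows that in any fixed degree, $\Phi(\cN,\cM)$ has the same cohomology as $\Phi(\cN^{\geq-n},\cM^{\leq n})$ for large $n$. Hence $\Phi(\cN,\cM)=0$.

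In general, $N=\varinjlim_nN^{\leq n}$, and $M=\Rlim_nM^{\geq-n}$ by (C2). Together with Lemma \ref{l:amp}(ii), this gives
\[
 \Phi(\cN,\cM)=\Rlim_{n,n'}\Phi(\cN^{\leq n},\cM^{\geq-n'})=0.\qedhere
\]
\end{proof}

\subsection{Equivariant modules}\label{ss:eq}

Let a $p$-adic Lie group $G$ act continuously on $X$. We recall what we need about $\cC_{X/G}$ from \cite[Theorems A, B and \S3]{Ar}. Its morphisms are the equivariant $\cD$-linear maps that are continuous on local sections.

Let $\cM\in\cC_{X/G}$ and let $U$ be toric. For a sufficiently small compact open subgroup $H\subseteq G$, the Fr\'echet space $\cM(U)$ is a coadmissible module over a Fr\'echet--Stein algebra
\[
 \Dcap(U,H)=\varprojlim_rE_r(U)\rtimes_{H_r}H .
\]
The $r$-th term is a crossed product of $E_r(U)$ with a finite group $H/H_r$. Consequently $\cM(U)=\varprojlim_r\cM(U)_r$, where $\cM(U)_r$ is finitely generated over $E_r(U)$ and contains the image of $\cM(U)$ as a dense subspace.

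Given an affinoid $V\subseteq U$, we may choose $H$ and the $H_r$ to work for both $U$ and $V$. By the definition of the localisation functor,
\begin{equation}\label{eq:bc}
 \cM(V)_r=E_r(V)\otimes_{E_r(U)}\cM(U)_r
\end{equation}
for large $r$. Also, $E_r(V)$ is flat over $E_r(U)$ for large $r$ \cite[\S\S4, 7]{AW}.

\begin{proof}[Proof of Theorem \ref{C}]
We first extend $\Sol$. For a topological $k$-algebra $D$ and modules $M$ and $E$, let $C^\bullet(D;M,E)$ be the bar complex of continuous multilinear maps $D^n\times M\to E$. Suppose that $D$ is a Noetherian Banach algebra, $M$ is finitely generated and $E$ is Banach. Then this complex computes $\RHom_D(M,E)$. Indeed, it does so for $M=D$, and it is exact in $M$ because short exact sequences of Banach spaces over $k$ split.

For toric $U$, replace \eqref{eq:sol} by
\[
 S\longmapsto\varinjlim_qC^\bullet(\Dcap(U);\cM(U),\OB_q(S,U)).
\]
A continuous multilinear map from Fr\'echet spaces to a Banach space factors through Banach completions. Hence this complex computes
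\begin{equation}\label{eq:sol3}
 \varinjlim_q\varinjlim_{r\geq q}\RHom_{E_r(U)}(\cM(U)_r,\cP_q(S)).
\end{equation}
By \eqref{eq:bc} and flatness, the comparison maps for $V\subseteq U$ are quasi-isomorphisms. We glue as in \S\ref{ss:sol} and extend scalars to $\BB$. The construction involves no choices, so $G$ acts by transport of structure. We obtain $\Sol(\cM)\in\D_G(X_v,\ZZ)$. For trivial $G$, this agrees with the earlier definition.

Let $U$ be small. Choose an increasing function $r(q)\geq q$ such that $E_{r(q)}$ maps to $D_q$, and put $M_q=D_q\otimes_{E_{r(q)}}\cM(U)_{r(q)}$. The maps $\cM(U)_{r(q)}\to M_q\to\cM(U)_q$ identify the two pro-objects. So the bar complex can equally be computed from the pairs $(D_q,M_q)$. It follows that $\Sol(\cM)|_U=\cS(F)$ for a tower $F$ of resolutions of the $M_q$. Define $N_q$ in the same way for a second object $\cN$. Theorem \ref{t:local} and the proof of Corollary \ref{c:split} give
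\[
 \RHom_\ZZ(\Sol\cM|_U,\Sol\cN|_U)=K\oplus K[-1],\qquad K=\Rlim_q\varinjlim_l\RHom_{D_l}(N_l,M_q).
\]
This complex has no negative cohomology. Its $H^0$ is $\varprojlim_q\varinjlim_l\Hom_{D_l}(N_l,M_q)$, which is the space of continuous $\cD(U)$-linear maps $\cN(U)\to\cM(U)$.

By \eqref{eq:bc}, such a map extends uniquely to every small $V\subseteq U$, and this extension corresponds to restriction of morphisms of solution complexes. Since negative extension groups vanish locally, the morphisms $\Sol\cM\to\Sol\cN$ form a sheaf on $X$. They therefore correspond to the $\cD$-linear maps $\cN\to\cM$ that are continuous on small affinoids. Continuity on the other affinoids considered in \cite{Ar} follows from a finite cover by small ones and the open mapping theorem.

The same vanishing shows that morphisms in $\D_G(X_v,\ZZ)$ are the $G$-invariant morphisms in $\D(X_v,\ZZ)$. This proves the first assertion. For the second, compose with Ardakov's anti-equivalence between the stated category of representations and $\cC_{X/G}$ \cite[Theorem C]{Ar}.
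\end{proof}

\subsection{Constant coefficients on the pro-\'etale site}\label{ss:small}

\begin{proof}[Proof of Theorem \ref{B}\textup{(ii)}]
Let $k/\Qp$ be finite and $X=\Sp k$, so that $\Sol(k)=\BB$. Suppose that the functor to $\D(X_\proet,\Lambda)$ is fully faithful. Then $\RHom_{\Qp}(\BB,\BB\otimes\Lambda)=k$, and \eqref{eq:log} gives $\dim_k\Ext^1_{\Qp}(\BB,\BB)\leq1$. We show that this dimension is infinite.

Write $G=\Gal(\bar k/k)$ and $H=\ker(\log\chi)$, and let $\gamma$ generate $G/H\cong\ZZ_p$. Let $B_q$ and $B$ be the values of $\BB_q$ and $\BB$ on $\mathbb C_p$. Banach representations of $G$, and their colimits, define sheaves on $X_\proet$. A linear map out of $B$ is called continuous if it is so on each Banach space in the colimit defining $B$.

We first construct a bounded $H$-equivariant measure $\mu$ on $H$ with values in $B_2$ and total mass $1$. Let $H=H_0\supseteq H_1\supseteq\cdots$ be a basis of open normal subgroups. Let $\mathfrak m_j$ be the valuation ideal of $(\mathbb C_p^\flat)^{H_j}$. As $\mathbb C_p^H$ is perfectoid, the traces $\mathfrak m_{j+1}\to\mathfrak m_j$ are surjective. By $p$-adic approximation, so are the traces $W(\mathfrak m_{j+1})\to W(\mathfrak m_j)$. Choose trace-compatible $a_j\in W(\mathfrak m_j)$ such that $a_0$ is a non-zero Teichm\"uller element. It is a unit of $B_2$ by \eqref{eq:mod}. Put $\mu(hH_j)=h(a_j)/a_0$.

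Let $L/k$ be finite Galois. By Lemma \ref{l:loc}, $L\subseteq B_q$ for large $q$. The space $B_\dR/tB^+_\dR$ contains $L$ and is a countable union of Banach spaces along closed embeddings. So the Hahn--Banach theorem provides a continuous $\Qp$-linear retraction $\rho\colon B\to B_\dR/tB_\dR^+\to L$. For $\phi\in\End_{k[G]}(L)$, the formula
\[
 \psi(w)=\int_Hh\bigl(\phi\rho(h^{-1}w)\bigr)\,d\mu(h)
\]
defines a continuous $H$-equivariant map $B\to B_q$ that extends $\phi$. Hence $\Psi(w)(g)=g\psi(g^{-1}w)$ defines a continuous $G$-equivariant map $\Psi\colon B\to C(G/H,B_q)$. It sends $w\in L$ to the constant function $\phi(w)$. Pull back the extension
\[
 0\to B_q\to C(G/H,B_q)\xrightarrow{\ f\mapsto f(\,\cdot\,\gamma)-f\ }C(G/H,B_q)\to0
\]
along $\Psi$, and push it out along $B_q\to B$. We obtain a class in $\Ext^1_{\Qp}(\BB,\BB)$ whose restriction to $L$ is a fixed non-zero multiple of $\phi\cup\log\chi$.

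By Corollary \ref{c:split} over $L$, with $\cR=\BB$, we have $H^1((\Sp L)_\proet,\BB)=L\cdot\log\chi$. So $\phi\mapsto\phi\cup\log\chi$ is injective. The normal basis theorem now gives
\[
 \dim_k\Ext^1_{\Qp}(\BB,\BB)\geq\dim_k\End_{k[G]}(L)=[L:k].
\]
Since $L$ was arbitrary, this is the desired contradiction.
\end{proof}

\begin{thebibliography}{ALRS}

\bibitem[AB]{AB} K.~Ardakov and O.~Ben-Bassat, \emph{Bounded linear endomorphisms of rigid analytic functions}, Proc. Lond. Math. Soc. \textbf{117} (2018).

\bibitem[ALB]{ALB} J.~Ansch\"utz and A.-C.~Le Bras, \emph{A Fourier transform for Banach--Colmez spaces}, arXiv:2111.11116.

\bibitem[ALRS]{ALRS} J.~Ansch\"utz, A.-C.~Le Bras, J.~E.~Rodr\'iguez Camargo and P.~Scholze, \emph{Rational analytic prismatization}, arXiv:2610.27918.

\bibitem[Ar]{Ar} K.~Ardakov, \emph{Equivariant $\cD$-modules on rigid analytic spaces}, Ast\'erisque \textbf{423} (2021).

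\bibitem[AW]{AW} K.~Ardakov and S.~Wadsley, \emph{$\Dcap$-modules on rigid analytic spaces I}, J. Reine Angew. Math. \textbf{747} (2019).

\bibitem[Bo1]{Bo1} A.~Bode, \emph{Six operations for $\Dcap$-modules on rigid analytic spaces}, arXiv:2110.09398 (numbering of the version cited in \cite{W1}).

\bibitem[Bo2]{Bo2} A.~Bode, \emph{Auslander regularity of completed rings of $p$-adic differential operators}, arXiv:2505.08001.

\bibitem[Br]{Br} L.~Breen, \emph{Extensions du groupe additif sur le site parfait}, in: Surfaces alg\'ebriques, Lecture Notes in Math. \textbf{868}, Springer, 1981.

\bibitem[CN]{CN} P.~Colmez and W.~Nizio{\l}, \emph{Topological Vector Spaces}, arXiv:2509.25981.

\bibitem[CS]{CS} D.~Clausen and P.~Scholze, \emph{Analytic stacks}, lecture course, IH\'ES and Bonn, 2023--24.

\bibitem[Fo]{Fo} J.-M.~Fontaine, \emph{Presque $C_p$-repr\'esentations}, Doc. Math., Extra Volume Kato (2003).

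\bibitem[Hu]{Hu} R.~Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}, Vieweg, 1996.

\bibitem[Is]{Is} R.~Ishimura, \emph{Homomorphismes du faisceau des germes de fonctions holomorphes dans lui-m\^eme et op\'erateurs diff\'erentiels}, Mem. Fac. Sci. Kyushu Univ. \textbf{32} (1978).

\bibitem[Ka]{Ka} M.~Kashiwara, \emph{The Riemann--Hilbert problem for holonomic systems}, Publ. Res. Inst. Math. Sci. \textbf{20} (1984).

\bibitem[LB]{LB} A.-C.~Le Bras, \emph{Espaces de Banach--Colmez et faisceaux coh\'erents sur la courbe de Fargues--Fontaine}, Duke Math. J. \textbf{167} (2018).

\bibitem[Me]{Me} Z.~Mebkhout, \emph{Une \'equivalence de cat\'egories} and \emph{Une autre \'equivalence de cat\'egories}, Compositio Math. \textbf{51} (1984).

\bibitem[PS]{PS} F.~Prosmans and J.-P.~Schneiders, \emph{A topological reconstruction theorem for $\cD^\infty$-modules}, Duke Math. J. \textbf{102} (2000).

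\bibitem[S1]{S1} P.~Scholze, \emph{$p$-adic Hodge theory for rigid-analytic varieties}, Forum Math. Pi \textbf{1} (2013); corrigendum, ibid. \textbf{4} (2016).

\bibitem[S2]{S2} P.~Scholze, \emph{\'Etale cohomology of diamonds}, arXiv:1709.07343.

\bibitem[S3]{S3} P.~Scholze, \emph{Lectures on condensed mathematics} (joint work with D.~Clausen), Bonn, 2019.

\bibitem[Ta]{Ta} J.~Tate, \emph{$p$-divisible groups}, in: Proceedings of a Conference on Local Fields, Springer, 1967.

\bibitem[W1]{W1} F.~Wiersig, \emph{A fully faithful $p$-adic Riemann--Hilbert functor for coadmissible $\Dcap$-modules}, arXiv:2506.12601.

\bibitem[W2]{W2} F.~Wiersig, \emph{Galois and pro-\'etale cohomology of overconvergent de Rham period rings}, arXiv:2309.13769.

\bibitem[W3]{W3} F.~Wiersig, \emph{The $p$-adic Cauchy theorem and overconvergent period sheaves}, arXiv:2606.11707.

\bibitem[W4]{W4} F.~Wiersig, \emph{A fully faithful $p$-adic Riemann--Hilbert functor for filtered coherent $\cD$-modules}, arXiv:2609.24123.

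\end{thebibliography}

\end{document}
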